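\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb Z}
\newcommand{\cc}{\mathbb C}
\newcommand{\qq}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\hn}{\widehat{\mathfrak n}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\hf}{\tfrac12}
\newcommand{\cC}{\mathcal C}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\cls}[1]{\textup{\textsf{#1}}}
\newcommand{\FV}{\textup{\textsc{FusionVanishing}}}

\begin{document}

\title[Vanishing of fusion coefficients]{A Pfaffian test for the vanishing\\ of fusion coefficients}
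\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\emph{Fusion coefficients} are the structure constants of Verlinde rings.
We prove that their vanishing has a randomized polynomial time test for all
simple Lie algebras, with both the rank and the level part of the input.
In the orthogonal and symplectic types, the test evaluates at most sixteen
explicit Pfaffians.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Vanishing of fusion coefficients}
Fusion coefficients came to mathematics from conformal field theory in the
1980s. They are the dimensions of spaces of conformal blocks, or equivalently
of generalized theta functions, on a line with three marked points,
see \cite{TUY89,Bea96}. The most basic question about a fusion rule is which of
its coefficients are nonzero. The general formulas involve exponentially many
terms with cancellations, and outside of type~$A$ no efficient criterion has been
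available. In this paper we give one.

Let $\g$ be a simple complex Lie algebra of rank~$r$, and let $\hg$ be its
affinization, spanned by the center and the \emph{modes} $X_i$, where $X\in\g$
and $i\in\zz$. Fix a \emph{level} $k\ge1$. Let $P_k$ be the set of dominant
weights of level at most~$k$. For $\la\in P_k$, denote by $V_\la$ the irreducible
$\g$-module with highest weight~$\la$. It is the top component of an irreducible
integrable $\hg$-module $H_\la$ of level~$k$. We view the graded dual
$H_\la^\vee$ as a right module.

A \emph{conformal block} of type $(\la,\mu,\nu)$ is a trilinear form $\varphi$ on
$H_\nu^\vee\times V_\mu\times H_\la$ such that
\begin{equation}\label{eq:block}
\varphi(\xi X_i,x,u)-\varphi(\xi,x,X_iu)\,=\,\varphi(\xi,Xx,u)
\qquad\text{for all } X\in\g,\ i\in\zz.
\end{equation}
The \emph{fusion coefficient} $N_{\la\mu}^\nu=N_{\la\mu}^\nu(k)$ is the dimension
of the space $\cC(\la,\mu,\nu)$ of such forms. This agrees with the other usual
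definitions by \cite[\S2]{Bea96}. We study the problem
\[
\FV\ :=\ \big\{N_{\la\mu}^\nu(k)=^?0\big\}.
\]
Its input is the type of~$\g$, the integers $r$ and $k$ in unary, and
$\la,\mu,\nu\in P_k$.

\begin{thm}[Main theorem]\label{t:main}
We have $\FV\in\cls{coRP}$. That is, a randomized algorithm with running time
polynomial in $r$, $k$ and $\log\frac1\delta$ has the following properties:

$\circ$ \ if $N_{\la\mu}^\nu=0$, it always reports vanishing, and

$\circ$ \ if $N_{\la\mu}^\nu>0$, it reports positivity with probability at least $1-\delta$.

\noindent
In types $B$, $C$, $D$ with $k\ge3$, it uses $O\big(r^3k^3\log\frac1\delta\big)$
arithmetic operations, for $0<\delta\le\frac13$.
\end{thm}

For the proof, we show that in types $B$, $C$, $D$ every conformal block is a
linear combination of certain matrix elements of free fermions
(Theorem~\ref{t:span}). These matrix elements are Pfaffians which depend
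polynomially on two unipotent matrices, and we choose the two matrices at random.
Since the Pfaffians span the whole space, they also detect its dimension.

\begin{thm}\label{t:rank}
In types $B$, $C$, $D$, the problem $\big\{N_{\la\mu}^\nu(k)\ge^? t\big\}$ is in
$\cls{RP}$, where $t$ is in unary.
\end{thm}

\subsection{Geometric background and prior work}
In type~$A$, fusion coefficients are Gromov--Witten invariants of Grassmannians
\cite{Wit95,Agn95}. Belkale proved that they have the saturation property,
and that their positivity is described by Horn type inequalities \cite{Bel08}.

In the other types, inequalities are known for the \emph{asymptotic} problem, in
which the weights and the level may be multiplied by a common factor
\cite{TW03,BK16}. They do not decide the vanishing of a given coefficient, since
saturation can fail. For example, let $\g=\mathfrak{so}_5$ and let $\la=\mu=\nu$
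be the highest weight of~$\cc^5$. This weight lies in the root lattice and
$N_{\la\mu}^\nu=0$ at every level, while the doubled weights give a positive
coefficient at large level.

Our spanning theorem belongs to the circle of \emph{level-rank dualities}, which
begins with Nakanishi and Tsuchiya \cite{NT92} in type~$A$. Its symplectic case
is essentially Abe's strange duality \cite{Abe08}. For type~$B$ at odd level, see
Mukhopadhyay \cite{Muk16} and Mukhopadhyay--Wentworth \cite{MW19}. Gui proved a
general result of the same kind for regular vertex operator subalgebras
\cite{Gui20}. For an algorithm we need every orthogonal case, including
spin weights at even level, and an explicit finite list of vectors. We give
one direct proof for all of these. The use of factorization to add one box at a
time follows the papers just cited. Determinantal spanning sets are also familiar
from the invariant theory of quivers \cite{DW00}.

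\subsection{Complexity background and consequences}
The Kac--Walton formula \cite{Wal90} writes $N_{\la\mu}^\nu$ as an alternating sum
of tensor product multiplicities. This gives $\FV\in\cls{C}_=\cls{P}$. We know of
no earlier result placing the general problem in the polynomial hierarchy.
Theorem~\ref{t:main} puts it in $\cls{BPP}\cap\cls{coNP}$. In particular, every
nonzero fusion coefficient has a short certificate of positivity.
Type~$A$ is not new: it follows from the Schubert vanishing test of
Pak and Robichaux \cite{PR25}, see~\S\ref{ss:reduce}.

For large~$k$, fusion coefficients become tensor product multiplicities.
Polynomial time tests for those, conditional on a positivity conjecture,
come from \cite{DM06,MN07}; see also the discussion in \cite{PR26}.
Such tests do not see the level. The smallest $k$ for which
$N_{\la\mu}^\nu(k)>0$ is the (minimal) \emph{threshold level}, studied
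in \cite{KMSW93}. By (B2) below, only polynomially many levels have to be
tried. This gives:

\begin{cor}
For weights $\la,\mu,\nu$ in unary, the threshold level can be computed in
probabilistic polynomial time, in all types.
\end{cor}

\section{Preliminaries}

\subsection{Notation}\label{ss:not}
In types $B$, $C$, $D$, let $E=\cc^n$ be the defining representation of~$\g$.
We assume $r\ge2$, and $r\ge4$ in type~$D$.
Fix a basis $e_a$ of~$E$, where $a\in\{\pm1,\ldots,\pm r\}$, and also $a=0$ in
type~$B$. We normalize the invariant form by $(e_a,e_{-a})=1$ for $a>0$, and
$(e_0,e_0)=2$. The vector $e_a$ has weight~$\ve_a$, where $\ve_1,\ldots,\ve_r$
are orthonormal, $\ve_{-a}=-\ve_a$ and $\ve_0=0$. We write $\square:=\ve_1$, so
that $E=V_\square$.

For a weight $\al$, set $\al_a:=(\al,\ve_a)$. We call $\al$ \emph{tensorial} if
$\al\in\zz^r$, and \emph{spinorial} otherwise. The roots are the differences
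$\ve_a-\ve_b$ with $a\ne b$, except that $b=-a$ is excluded in the orthogonal
types. Let $m:=k$ in types $B$, $D$, and $m:=2k$ in type~$C$. Then
\begin{equation}\label{eq:alcove}
P_k\,=\,\big\{\al\,:\,0\le(\al,\ga)\le m\ \text{ for all positive roots }\ga\big\}.
\end{equation}

\subsection{Identity testing}
Randomness enters only through the following lemma.

\begin{lemma}[Schwartz--Zippel, see \cite{Sch80}]\label{l:SZ}
Let $S\subset\cc$ be finite. A nonzero polynomial of degree $d$ in $N$ variables
vanishes on at most a $d/|S|$ fraction of~$S^N$.
\end{lemma}

\subsection{Conformal blocks}
We use the following standard facts, see \cite{TUY89} and \cite[\S\S4--9]{Bea96}.

\begin{enumerate}[label=(B\arabic*),leftmargin=2.8em]
\item The $N_{\la\mu}^\nu$ are the structure constants of a commutative
associative ring with basis~$P_k$, in which the weight $0$ is the unit.
They are symmetric in $\la$, $\mu$ and the dual weight~$\nu^*$.
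\item $N_{\la\mu}^\nu$ is at most the multiplicity of $V_\nu$ in
$V_\la\otimes V_\mu$. Equality holds if the levels of $\la,\mu,\nu$ add up to at
most~$2k$.
\item A block $\varphi$ is determined by the functional
$x\mapsto\varphi(\xi,x,u)$, where $u\in H_\la$ is the highest weight vector and
$\xi$ is dual to the highest weight vector of~$H_\nu$. We thus regard
$\cC(\la,\mu,\nu)$ as a subspace of~$V_\mu^*$.
\item (\emph{Verlinde formula}) We have
$N_{\la\mu}^\nu=c\sum_{\kappa\in P_k}\big(A_\la A_\mu\overline{A_\nu}/A_0\big)(t_\kappa)$,
where $c^{-1}=\sum_\kappa|A_0(t_\kappa)|^2$. Here $A_\la$ is the numerator in
Weyl's character formula, and the $t_\kappa$ are explicit torus elements whose
orders divide a common integer of size $O(r+k)$, in all types other than~$A$.
\end{enumerate}

Call an index $a$ \emph{admissible} for $\la\in P_k$ if $\la+\ve_a\in P_k$, where
for $a=0$ we also require $\la_r>0$. By (B2) and the Pieri rule,
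\begin{equation}\label{eq:pieri}
N_{\la\square}^\kappa\le1,\quad\text{and}\quad N_{\la\square}^\kappa=0
\ \text{ unless $\kappa=\la+\ve_a$ with $a$ admissible.}
\end{equation}

\subsection{First reductions}\label{ss:reduce}

\begin{prop}\label{p:reduce}
It suffices to prove Theorems~\ref{t:main} and~\ref{t:rank} in types $B$, $C$, $D$,
when $k\ge3$ and both $\mu$ and $\la-\nu$ are tensorial.
\end{prop}

\begin{proof}
In type~$A$, a fusion coefficient is an explicit three-point Gromov--Witten
invariant of the Grassmannian of $(r+1)$-planes in $\cc^{r+1+k}$
\cite{Wit95,Agn95}. By \cite{BKT03}, such an invariant either vanishes because its
degree is too large, or is an explicit Schubert structure constant of a two-step
flag variety in the same space. The vanishing of Schubert structure constants
is in $\cls{coRP}$ by \cite[Thm~1.1]{PR25}.

In the exceptional types, and in types $B$, $C$, $D$ with $k\le2$, the sum in (B4)
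has polynomially many terms. Each $A_\la(t_\kappa)$ is a sum of bounded length,
or a combination of at most two $r\times r$ determinants, over a cyclotomic
field of degree $O(r+k)$. So $N_{\la\mu}^\nu$ can be computed in polynomial time.

Finally, if an odd number of $\la,\mu,\nu$ are spinorial, then $N_{\la\mu}^\nu=0$
by~(B2). Otherwise one of them is tensorial, and by (B1) we can take it to be~$\mu$.
\end{proof}

From now on we make the assumptions of the proposition. Note that $m\ge3$.

\section{Fermionic setup}

We introduce two Fock spaces in~\S\ref{ss:fock}, and find their highest weight
vectors in~\S\ref{ss:hw}. In~\S\ref{ss:constr} we build conformal blocks out of
these vectors.

\subsection{Fock spaces}\label{ss:fock}
Let $L=\zz+\hf$ or, in the orthogonal types, $L=\zz$. Set $o:=0$ in the first
case, and $o:=(\hf,\ldots,\hf)$ in the second. For $y\in L$, let $\chi(y):=1$ in
the orthogonal types and $\chi(y):=(-1)^{y-1/2}$ in type~$C$. Consider the
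Clifford algebra with generators $\psi_{a,y}$, $y\in L$, and relations
\[
\psi_{a,y}\psi_{b,y'}+\psi_{b,y'}\psi_{a,y}\,=\,(e_a,e_b)\,\chi(y)\,\delta_{y+y',0}\,.
\]
Let $M_L$ be its irreducible module generated by a vector $\ket o$ which is killed
by all $\psi_{a,y}$ with $y>-o_a$. If the generator $\psi_{0,0}$ is present, we
require that it fixes~$\ket o$. The \emph{monomials} in the $\psi_{a,y}$ with
$y<-o_a$, applied to $\ket o$, form a basis of~$M_L$. Each monomial spans the
common kernel of the generators which kill it.

For $\al\in o+\zz^r$, let $\ket\al$ be the monomial killed by all $\psi_{a,y}$
with $y>-\al_a$. Let $\bra\al$ be the dual basis vector. It satisfies
$\bra\al\psi_{a,y}=0$ for $y<-\al_a$.

Let $F_L$ be the space with basis $f_j$, $j\in L/m\zz$, and bilinear form
$(f_j,f_{j'})=\chi(j)\,\delta_{j+j',0}$. Put
\[
F:=F_{\zz+1/2}\qquad\text{and}\qquad V:=M_{\zz+1/2}\,.
\]
Then $V$ is the free fermion vertex superalgebra of the orthogonal space
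$E\otimes F$, with fields
\[
(e_a\otimes f_j)(q)\,=\,\sum_{i\in\zz}\psi_{a,j+mi}\,q^{-i-1},\qquad 0<j<m.
\]
It is graded so that $\psi_{a,j+mi}$ has degree $-i-\hf$.

Next, let $M:=M_L$, where $L$ is chosen so that $\la,\nu\in o+\zz^r$.
Fix an isometry $F\simeq F_L$ over $\qq(\sqrt{-1})$. The fields
\[
\Phi(e_a\otimes f_j,z)\,:=\,\sum_{y\equiv j}\psi_{a,y}\,z^{-y/m-1/2},\qquad j\in L/m\zz,
\]
extend to vertex operators $\Phi(v,z)$, $v\in V$, which make $M$ a twisted
$V$-module, see \cite{FFR91,Li96}. Here and below, congruences are modulo~$m$.
(When $\psi_{0,0}$ is present, $M$ is a direct summand of the usual
$\zz_2$-graded module.) We write $\Phi(v):=\Phi(v,1)$, and use only its matrix
elements.

Let $\g'$ be the Lie algebra of the isometry group of~$F$. The quadratic currents
give commuting actions of $\hg$ and $\hg'$ on~$V$. They also act on~$M$, where
only the action of $\hg'$ is twisted. On both spaces, for a root vector $X\in\g$
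of weight $\ve_a-\ve_b$, the commutator $[X_i,\psi_{b,y}]$ is a nonzero multiple
of $\psi_{a,y+mi}$. The modes of $\g'$ are spanned by operators $Z$ with
\begin{equation}\label{eq:shift}
[Z,\psi_{a,y}]\,=\,c_y\,\psi_{a,y+d},
\end{equation}
where $d\in\zz$ and the map $f_y\mapsto c_yf_{y+d}$ lies in~$\g'$. We call $d$
the \emph{shift} of~$Z$. On~$M$, the mode $X_s$ has shift~$ms$.
For given $y,y'\in L$, some $Z$ takes $\psi_{a,y}$ to $\psi_{a,y'}$, with one
exception:
\begin{equation}\label{eq:except}
\text{in the orthogonal types, no $Z$ does so when } y+y'\equiv0.
\end{equation}
Indeed, in these types $(Xf_y,f_y)=0$ for all $X\in\g'$.

Let $\hn$ be the span of the positive root vectors of $\hg$ and the modes of $\g'$
with positive shift. Define $\hn_-$ analogously. A vector killed by $\hn$ is
called \emph{singular}. We need three classical facts.

\begin{enumerate}[label=(F\arabic*),leftmargin=2.8em]
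\item Both $V$ and $M$ are direct sums of modules $H_\al$, $\al\in P_k$
\cite{KP81,FZ92}. The vector $\ket\al$ has weight~$\al$.

\item Let $\beta$ be a current or a fermion whose field $\Phi(\beta,z)$ has
exponents in $-s+\zz$, and let $v\in V$ be homogeneous. For $u\in M$ and
$\xi\in M^\vee$, the series
\[
z^s\,\xi\,\Phi(v)\Phi(\beta,z)\,u,\qquad \pm z^s\,\xi\,\Phi(\beta,z)\Phi(v)\,u,\qquad
\pm(1+q)^s\,\xi\,\Phi\big(\beta(q)v\big)\,u
\]
are the expansions of one rational function at $z=0$, at $z=\infty$, and at $z=1$
in powers of $q=z-1$. This function has no other poles. The signs are negative
exactly when $\beta$ and $v$ are both odd. This is the twisted Jacobi
identity \cite{Li96}.

\item The space $V$ has a positive definite Hermitian form, for which the
monomials are orthogonal and $\hn_-$ is adjoint to~$\hn$. Its degree operator
is the Sugawara operator of $\hg\oplus\hg'$ \cite{GNO85}. Explicitly, if $v$ has
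degree $d$ and weight $\omega$ for $\g\oplus\g'$, then
\[
\sum\nolimits_Z\|Zv\|^2\,=\,\big(d-c(\omega)\big)\,\|v\|^2,
\]
where $Z$ runs over a suitable basis of~$\hn$, and $c(\omega)$ depends only
on~$\omega$.
\end{enumerate}

\subsection{Singular vectors}\label{ss:hw}
The exception~\eqref{eq:except} creates a few extra singular vectors.
In the orthogonal types, call $c\in\frac m2\zz\smallsetminus L$ a \emph{mirror}.
The \emph{flip} at $c$ is the involution of $L$ which exchanges $c'-\hf$ and
$c'+\hf$ for all $c'\equiv c$. There are at most two flips, and their supports are
disjoint since $m\ge3$. They commute with $y\mapsto -y$ and $y\mapsto y+m$.
Let $\Gamma_L$ be the group they generate. In type~$C$, let $\Gamma_L$ be trivial.

For $\si\in\Gamma_L$, let $\ket{\al,\si}$ be the monomial killed by all
$\psi_{a,\si(y)}$ with $y>-\al_a$. It has weight~$\al$.

\begin{lemma}\label{l:sing}
For $\al\in P_k\cap(o+\zz^r)$, the vectors $\ket{\al,\si}$ are singular, and
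$\bra\al\,\hn_-=0$.
\end{lemma}

\begin{proof}
Let $U$ be the span of the generators which kill $\ket{\al,\si}$.
By~\eqref{eq:alcove}, the positive root vectors of $\hg$ normalize~$U$. The set
$\si(\{y>-\al_a\})$ is closed upwards, except possibly for one pair of points
adjacent to a mirror. By~\eqref{eq:except}, the modes with positive shift also
normalize~$U$. Thus for a homogeneous $Z\in\hn$, the vector $Z\ket{\al,\si}$ is
killed by~$U$, and is a multiple of $\ket{\al,\si}$. Since $Z$ changes the weight
or the degree, this multiple is zero. The argument for $\bra\al$ is the same.
\end{proof}

The next lemma is a form of the branching rules of Kac--Peterson \cite{KP81} and
Hasegawa \cite{Has89}. We include a proof in our notation.

\begin{lemma}\label{l:howe}
As a $(\hg\oplus\hg')$-module, $V$ is generated by the vectors $\ket{\mu,\tau}$,
where $\mu\in P_k$ is tensorial and $\tau\in\Gamma_{\zz+1/2}$.
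\end{lemma}

\begin{proof}
Let $V'$ be the submodule generated by all singular monomials, and let $V''$ be its
orthogonal complement. Each of the two is generated under $\hn_-$ by its singular
vectors. Take a singular monomial~$u$, a generator~$\psi$, and a singular
$v\in V''$ of definite weight and degree. If $\langle v,\psi u\rangle\ne0$, then
$\psi u$ has the weight and degree of~$v$. By (F3) it is singular, and so
$\psi u\in V'$, a contradiction. Thus $\langle v,\psi u\rangle=0$.

The span of the generators is normalized by $\hg\oplus\hg'$. Moving elements of
$\hn_-$ across~$\psi$, first from the right and then from the left, we obtain
$\langle V'',\psi V'\rangle=0$. So $V'$ is a Clifford submodule which contains the
vacuum. Hence $V'=V$.

It remains to classify a singular monomial~$u$. Its weight $\mu$ lies in $P_k$
by~(F1). Let $S_a:=\{y:\psi_{a,y}u=0\}$. The span of the generators killing $u$
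is normalized by~$\hn$. Call a pair $y<y'$ with $y\in S_a$ and $y'\notin S_a$ an
\emph{inversion}. In type~$C$ there are no inversions, and $u=\ket\mu$.

In the orthogonal types, every inversion has $y+y'\equiv0$. A point between $y$
and $y'$ forms an inversion with one of them, so it is congruent to $y$ or~$y'$.
Since $m\ge3$, this forces $y'=y+1$. Therefore, $S_a$ is either the set
$\{y>-\mu_a\}$, or its image under the flip at a mirror~$-\mu_a$.

We must check that $S_a$ and $S_b$ are flipped simultaneously when
$\mu_a\equiv\mu_b$. For $b=-a$, this holds because $S_{-a}$ is the complement
of~$-S_a$. Otherwise, we may assume that $\ve_a-\ve_b$ is a positive root. Then
$S_b\subseteq S_a$ and $S_a+m\subseteq S_b$. Since $\mu_a-\mu_b\in\{0,m\}$, one of
these inclusions is an equality. Thus $u=\ket{\mu,\tau}$ for some~$\tau$.
\end{proof}

\subsection{Construction of blocks}\label{ss:constr}
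For a tensorial $\mu\in P_k$, let $B_\mu:=\operatorname{Hom}_{\hg}(H_\mu,V)$.
This is a $\hg'$-module, graded by the degree of the image of~$V_\mu$.
For $\iota\in B_\mu$ and $\si\in\Gamma_L$, define a functional on~$H_\mu$ by
\[
\varphi_{\iota,\si}(x)\,:=\,\bra\nu\,\Phi(\iota x)\,\ket{\la,\si}.
\]
For $x\in V_\mu$, fact (F2) gives $[X_i,\Phi(\iota x)]=\Phi(\iota Xx)$, which
is~\eqref{eq:block}. By (F1) and Lemma~\ref{l:sing}, the restrictions of the
$\varphi_{\iota,\si}$ to $V_\mu$ are therefore conformal blocks. Denote their
span by
\[
\Omega(\la,\mu,\nu)\,\subseteq\,\cC(\la,\mu,\nu)\,\subseteq\,V_\mu^*\,.
\]
Let $\iota_\tau\in B_\mu$ send the highest weight vector to $\ket{\mu,\tau}$.

\begin{lemma}\label{l:ward}
{\rm (i)} A linear combination of the $\varphi_{\iota,\si}$ which vanishes on
$V_\mu$ vanishes on~$H_\mu$.

{\rm (ii)} The space $\Omega(\la,\mu,\nu)$ is spanned by those
$\varphi_{\iota,\si}$ for which $\iota\in U(\g')\,\iota_\tau$ for some~$\tau$.
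\end{lemma}

\begin{proof}
Consider three kinds of pairs $(X,s)$:

$\circ$ \ $X$ lies in the Borel subalgebra of~$\g$, and $s=0$;

$\circ$ \ $X$ is a negative root vector of~$\g$, and $s=1$;

$\circ$ \ $X\in\g'$ has modes on $M$ indexed by $s+\zz$, where $0\le s<1$.

\noindent
Such $X$ span $\g\oplus\g'$. Let $\ell\ge1$. Multiply the rational function in
(F2) by $(z-1)^{-\ell}$, and sum the residues. The residue at $\infty$ involves the
modes $X_{s-\ell-i}$ with $i\ge0$, which kill~$\bra\nu$. The residue at $0$
involves the modes $X_{s+i}$ with $i\ge0$, which act on $\ket{\la,\si}$ by scalars.
Thus for all $v\in V$ we have
\begin{equation}\label{eq:ward}
\sum_{i\ge0}\binom si\,\bra\nu\,\Phi(X_{i-\ell}\,v)\,\ket{\la,\si}
\,=\,c\,\bra\nu\,\Phi(v)\,\ket{\la,\si}.
\end{equation}
The constant $c$ does not depend on~$v$. For $X\in\g$, it does not depend on~$\si$
either. Equation~\eqref{eq:ward} expresses the value on $X_{-\ell}\,v$ through
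values on vectors of smaller degree. Taking $X\in\g$ gives (i) by induction on
the degree. By Lemma~\ref{l:howe}, the space $B_\mu$ is obtained from the spaces
$U(\g')\,\iota_\tau$ by applying negative modes of~$\g'$. Taking $X\in\g'$
gives~(ii).
\end{proof}

\section{The spanning theorem}

\begin{thm}\label{t:span}
For all tensorial $\mu\in P_k$ and all $\la,\nu\in P_k\cap(o+\zz^r)$, we have
$\Omega(\la,\mu,\nu)=\cC(\la,\mu,\nu)$.
\end{thm}

We insert one more fermion at a variable point~$z$, and estimate the rank of the
resulting four-point functions in two ways. Fix a tensorial $\eta\in P_k$. For a
homogeneous $\iota\in B_\eta$, for $\si\in\Gamma_L$ and $j\in L/m\zz$, define a
bilinear form on $V_\eta\times E$ by
\[
C_{\iota,\si,j}(x,e_a)\,:=\,\sum_{y\equiv j}\,
\bra\nu\,\Phi(\iota x)\,\psi_{a,\si(y)}\,\ket{\la,\si}\,z^{-y/m}.
\]
The difference $\si(y)-y$ is constant on the class of~$j$. So up to a power of $z$
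independent of $x$ and~$a$, this is the first series in (F2) for
$\beta=e_a\otimes f_{\si(j)}$. In particular, these forms take values in the field
$K:=\cc(z^{1/2m})$. Let $R$ be the dimension of their span over~$K$. We can
compute $R$ after expanding at $z=0$ or at $z=1$, since rank is preserved by field
extensions.

\subsection{Expansion at $z=0$}

\begin{lemma}\label{l:lower}
We have $R\ge\sum_a\dim\Omega(\la+\ve_a,\eta,\nu)$, where $a$ runs over the
indices admissible for~$\la$.
\end{lemma}

\begin{proof}
Let $y_a$ be the largest element of $L$ with $y_a\le-\la_a$. Thus
$y_a=-\la_a-\hf$, except that $y_0=0$ when $L=\zz$. Keep only the admissible
coordinates~$a$, and multiply the $a$-th one by $z^{y_a/m}$. This does not increase
the rank. All values are now power series in $z^{1/m}$, so $R$ is at least the
dimension over $\cc$ of the span of the constant terms. These are
\[
C^\circ_{\iota,\si,j}(x,e_a)\,=\,
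\begin{cases}
\bra\nu\,\Phi(\iota x)\,\psi_{a,\si(y_a)}\ket{\la,\si}&\text{if } y_a\equiv j,\\
0&\text{otherwise.}
\end{cases}
\]

For $a\ne0$, the vector $\psi_{a,\si(y_a)}\ket{\la,\si}$ is a nonzero multiple of
$\ket{\la+\ve_a,\si}$. The same holds for $a=0$ when $L=\zz$. Suppose that $a=0$ is
admissible and $L=\zz+\hf$. Then $0<|\la_b|<m$ for all $b\ne0$, so this vector is
a nonzero multiple of $\ket{\la,\si\si_0}$, where $\si_0$ is the flip at~$0$.
In each case, as $\iota$ and $\si$ vary, the $a$-th coordinates span
$\Omega(\la+\ve_a,\eta,\nu)$. It remains to separate two admissible indices
$a\ne b$ with $y_a\equiv y_b$.

Neither of them is~$0$. Indeed, let $a=0$. For $L=\zz+\hf$, we just saw that
$\la_b\not\equiv0$. For $L=\zz$, we would have $\la_b\in\{-\hf,\,m-\hf\}$, and then
$\la+\ve_b\notin P_k$. Thus $a,b\ne0$ and $\la_a\equiv\la_b$.

Observe that if $\ga$ is a root with $(\la,\ga)\equiv0$, then $\la$ lies on the
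corresponding wall in~\eqref{eq:alcove}. Hence $(\ve_c,\ga)$ cannot take both
signs as $c$ runs over admissible indices. It follows that $\ve_a-\ve_b$ is not a
root. So the type is orthogonal, $b=-a$, and $\la_a$ is a mirror. Apply the same
observation to the admissible indices $\pm a$ and the root $\ve_a-\ve_c$.
We see that $\la_c\not\equiv\la_a$ for all $c\ne\pm a$.

Let $\pi$ be the flip at~$\la_a$, and let $j\equiv y_a$. Put
\[
u:=\ket{\la,\si},\qquad \psi:=\psi_{a,\si(y_a)},\qquad \psi':=\psi_{-a,\si(y_{-a})}.
\]
By the previous paragraph, $\ket{\la,\si\pi}=\pm\psi\psi'u$. We have
$\pi(y_a)=-y_{-a}$ and $\pi(y_{-a})=-y_a$, so the Clifford relations give
\[
\psi_{a,\si\pi(y_a)}\cdot\psi\psi'u=-\psi u,\qquad
\psi_{-a,\si\pi(y_{-a})}\cdot\psi\psi'u=\psi'u.
\]
Thus in the coordinates $(a,-a)$, the form $C^\circ_{\iota,\si,j}$ comes from the
pair of vectors $(\psi u,\psi'u)$, while $C^\circ_{\iota,\si\pi,j}$ comes from
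$\pm(-\psi u,\psi'u)$. Their sum and difference separate the two coordinates.
So the constant terms span the direct sum of the spaces
$\Omega(\la+\ve_a,\eta,\nu)$.
\end{proof}

\subsection{Expansion at $z=1$}

\begin{lemma}\label{l:upper}
We have $R\le\sum_\mu N_{\eta\square}^\mu\,\dim\Omega(\la,\mu,\nu)$, where $\mu$
runs over tensorial weights in~$P_k$.
\end{lemma}

\begin{proof}
Put $z=1+q$. By (F2), up to a nonzero factor in $\cc((q))$, the form
$C_{\iota,\si,j}$ becomes
\begin{equation}\label{eq:ope}
(x,e)\ \mapsto\ \bra\nu\,\Phi\big((e\otimes f)(q)\,\iota x\big)\,\ket{\la,\si},
\qquad\text{where } f=f_{\si(j)}.
\end{equation}
By (F1), we have $V=\bigoplus_\mu\bigoplus_\kappa\kappa(H_\mu)$, where $\kappa$
runs over a homogeneous basis of~$B_\mu$. At $q=1$, the matrix elements of
$(e\otimes f)(q)$ from $\iota(H_\eta)$ to $\kappa(H_\mu)$ form a conformal block of
type $(\eta,\square,\mu)$.

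Choose a basis $\{\zeta_{\mu,i}\}$ of $\cC(\eta,\square,\mu)$. View
$\zeta_{\mu,i}$ as a bilinear map from $V_\eta\times E$ to $H_\mu[[q]]$, with the
component of depth $d$ multiplied by~$q^d$. By homogeneity,
\[
(e\otimes f)(q)\,\iota x\,=\,\sum_{\mu,i}\sum_\kappa\,
c_{\kappa,i}\ q^{\deg\kappa-\deg\iota-1/2}\ \kappa\big(\zeta_{\mu,i}(x,e)\big)
\]
for some $c_{\kappa,i}\in\cc$. Only finitely many $\kappa$ have a given degree.
Hence~\eqref{eq:ope} is a $q$-adically convergent combination of the forms
$\varphi_{\kappa,\si}\circ\zeta_{\mu,i}$.

By Lemma~\ref{l:ward}(i), the functionals $\varphi_{\kappa,\si}$ on $H_\mu$ span a
space of dimension $\dim\Omega(\la,\mu,\nu)$. Expand them in a basis
$\{\varphi_{\mu,\ell}\}$ of this space. We conclude that every $C_{\iota,\si,j}$ lies in
the $\cc((q))$-span of the forms $\varphi_{\mu,\ell}\circ\zeta_{\mu,i}$. Their
number is the bound in the lemma.
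\end{proof}

\subsection{Proof of Theorem~\ref{t:span}}
We use induction on $|\mu_1|+\dots+|\mu_r|$, for all $\la,\nu$ at once.
For $\mu=0$, we have $N_{\la0}^\nu=\delta_{\la\nu}=\langle\nu\ket\la$, as needed.

For $\mu\ne0$, move its last nonzero coordinate one step towards zero. This gives
$\eta\in P_k$. In~$V$, a single generator takes $\ket\eta$ to $\pm\ket\mu$, so the
fermion fields give a nonzero block of type $(\eta,\square,\mu)$. Thus
$N_{\eta\square}^\mu>0$. Lemmas~\ref{l:lower} and~\ref{l:upper}, the induction
hypothesis and~\eqref{eq:pieri} give
\[
\sum_{\mu'}N_{\eta\square}^{\mu'}\,\dim\Omega(\la,\mu',\nu)\ \ge\ R\ \ge\
\sum_\kappa N_{\la\square}^\kappa\,N_{\kappa\eta}^\nu\ =\
\sum_{\mu'}N_{\eta\square}^{\mu'}\,N_{\la\mu'}^\nu\,,
\]
where the equality is~(B1). But $\dim\Omega(\la,\mu',\nu)\le N_{\la\mu'}^\nu$ for
every~$\mu'$. So equality holds whenever $N_{\eta\square}^{\mu'}>0$, and in
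particular for $\mu'=\mu$.\qed

\section{Proof of the main theorem}

\subsection{The Pfaffians}\label{ss:pf}
Let $\n_-\subset\g$ be spanned by the negative root vectors. Let
$\n'_-\subset\g'$ consist of the maps which lower the index of the basis vectors
$f_j\in F$, $0<j<m$. Use coordinates on both spaces with respect to bases of
integer matrices. As in \cite{PR25}, we parametrize the corresponding unipotent
groups by Cayley transforms:
\[
g:=(1+A)(1-A)^{-1},\qquad h:=(1+A')(1-A')^{-1},\qquad A\in\n_-,\ A'\in\n'_-\,.
\]
The entries of $g$ and $h$ are polynomials of degree less than $n$ and~$m$,
respectively. The isometry $g\otimes h$ acts on~$V$. Define
\[
P_{\si\tau}(A,A'):=\bra\nu\,\Phi\big((g\otimes h)\ket{\mu,\tau}\big)\,\ket{\la,\si},
\qquad
Q(A;A',c):=\sum_{\si,\tau}c_{\si\tau}\,P_{\si\tau}(A,A'),
\]
where the $c_{\si\tau}$ are at most $16$ new variables.

\begin{prop}\label{p:dim}
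As $A'$ and $c$ vary, the functions $A\mapsto Q(A;A',c)$ span a space of
dimension $N_{\la\mu}^\nu$.
\end{prop}

\begin{proof}
A finite-dimensional highest weight module is spanned by the orbit of its highest
weight vector under the lower unipotent group. Apply this to $V_\mu$ and to
$U(\g')\,\iota_\tau$. The result now follows from Lemma~\ref{l:ward}(ii) and
Theorem~\ref{t:span}.
\end{proof}

\begin{lemma}\label{l:wick}
Up to a nonzero constant, $P_{\si\tau}$ is the Pfaffian of a matrix of size
$O(nm)$, which can be computed from $A,A'$ in $O(n^3m^3)$ arithmetic operations.
Its degree is at most $nm(n+m)$.
\end{lemma}

\begin{proof}
Up to nonzero constants, $\bra\nu$ and $\ket{\la,\si}$ are obtained from $\bra o$
and $\ket o$ by explicit products of $O(nm)$ generators. The monomial
$\ket{\mu,\tau}$ has $p\le r(m+2)+1\le nm$ factors, each with index
$y\ge-m-\hf$. Therefore, $(g\otimes h)\ket{\mu,\tau}$ is the coefficient of
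$q_1^{d_1}\cdots q_p^{d_p}$ in $\beta_1(q_1)\cdots\beta_p(q_p)\ket0$, where
$d_i\in\{0,1\}$ and each $\beta_i$ has the form $ge_a\otimes hf_j$. This gives the
degree bound.

By repeated use of (F2), the value $P_{\si\tau}$ is the same coefficient in
\[
\bra\nu\,\Phi(\beta_1,1+q_1)\cdots\Phi(\beta_p,1+q_p)\,\ket{\la,\si},
\]
expanded for $1>|q_1|>\dots>|q_p|$. This is the matrix element between $\bra o$ and
$\ket o$ of a product of operators linear in the generators. Suppose their number
is odd. If $\psi_{0,0}$ is present we append it on the right, which changes
nothing; otherwise the matrix element is zero. For an even number, Wick's theorem
gives the Pfaffian of the skew-symmetric matrix of two-point functions.

The two-point functions are given by bilinearity and
\[
\bra o\psi_{a,y}\psi_{b,y'}\ket o=(e_a,e_b)\,\chi(y)\,\delta_{y+y',0}\ \vartheta(y+o_a),
\]
where $\vartheta$ equals $1$, $\hf$, $0$ on positive, zero and negative arguments.
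For two fields, summing a geometric series gives
\begin{equation}\label{eq:prop}
\bra o\Phi(e_a\otimes f_j,z)\,\Phi(e_{-a}\otimes f_{-j},z')\ket o
\,=\,(e_a,e_{-a})\,\chi(j)\,\frac{(z'/z)^{y/m-1/2}}{z-z'}\,,
\end{equation}
where $y$ is the least element of the class $j$ with $y>-o_a$. For $a=0$ and
$j\equiv0$, one takes instead the average of the expressions with $y=0$ and $y=m$.

Each $q_i$ occurs in exactly one factor of each term of the Pfaffian, so
the coefficient can be extracted entry by entry. In~\eqref{eq:prop}, the polar part
is a multiple of $1/(z-z')$. It contributes only negative powers of $z-1$, and can
be dropped. What remains is a Taylor coefficient of order at most one in each
variable, which is a polynomial of bounded degree in~$y/m$.
Thus each of the $O(n^2m^2)$ entries is a sum of $O(nm)$ explicit terms.
\end{proof}

The constants in the lemma can be absorbed into the variables $c_{\si\tau}$.

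\subsection{The algorithm}
Let $D:=nm(n+m)+1$, so that $\deg Q\le D$.

\medskip
{\bf Input:} \ $\la,\mu,\nu\in P_k$ as in Proposition~\ref{p:reduce}, and an integer $t\ge1$.

{\bf Decide:} \ $\big[N_{\la\mu}^\nu\ge^?t\big]$.

\begin{itemize}
\item Let $S:=\{1,\ldots,2^b\}$, where $b:=\lceil\log_2(3tD)\rceil$.
\item For $1\le i\le t$, draw all coordinates of $A_i$, $A_i'$ and $c_i$
independently and uniformly from~$S$.
\item For $1\le i,j\le t$, compute $T_{ij}:=Q(A_i;A_j',c_j)$ from the Pfaffians in
Lemma~\ref{l:wick}.
\end{itemize}

{\bf Output:} \ $\big[N_{\la\mu}^\nu\ge t\big]$ if $\det T\ne0$, and
$\big[N_{\la\mu}^\nu<t\big]$ otherwise.

\subsection{Analysis and proof of Theorems~\ref{t:main} and~\ref{t:rank}}
If $N_{\la\mu}^\nu<t$, the columns of $T$ are linearly dependent by
Proposition~\ref{p:dim}, so the output is always correct. If
$N_{\la\mu}^\nu\ge t$, we can choose $t$ linearly independent functions
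$Q(\,\cdot\,;A'_j,c_j)$, and then $t$ points $A_i$ on which they remain
independent. Thus $\det T$ is a nonzero polynomial of degree at most~$tD$.
By Lemma~\ref{l:SZ}, the algorithm errs with probability at most~$\frac13$.

A Pfaffian of size $O(nm)$ is computed by skew-symmetric elimination in
$O(n^3m^3)$ operations. So one run takes $O(t^2r^3k^3+t^3)$ operations in
$\qq(\sqrt{-1})$. The entries of $g$ and $h$ are integers with
$O\big((n+m)\log(tD)\big)$ bits. The other constants in the matrices have
polynomial size, and a common denominator of polynomial size. All numbers arising
in the eliminations are ratios of sub-Pfaffians or of minors, so their bit length
is polynomial by Hadamard's inequality. This proves Theorem~\ref{t:rank}.

For Theorem~\ref{t:main}, take $t=1$, make $\lceil\log_3\frac1\delta\rceil$
independent runs, and report positivity if at least one run does.\qed

\section{Final remarks}

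\subsection{}
The unary encoding of the level is essential to the method, since the Pfaffians
grow linearly with the weights. We do not know how to treat binary input
in unbounded rank, or how to remove the randomness.

\subsection{}
Our results concern three marked points. With more points, the flips
of~\S\ref{ss:hw} can be chosen independently at each of them, which gives
exponentially many Pfaffians. Moreover, the module $M$ accommodates only two
spinorial weights. Still, by factorization \cite{TUY89}, a nonzero space of conformal
blocks on any pointed curve is certified by a labeled trivalent graph with a
positive fusion coefficient at each vertex. So by Theorem~\ref{t:main}, its
nonvanishing is in $\cls{NP}$ when the genus is also in unary.

\appendix
\section{An example}

Let $\g=\mathfrak{sp}_{2r}$, and let $\la=\mu=\nu=2\ve_1$ be the highest root.
There are no flips in type~$C$, so the construction applies at level $k=2$ as well.
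We have $\ket\la=\pm\psi_{1,-3/2}\,\psi_{1,-1/2}\ket0$. The middle vector is built
from $x\otimes p$ and $x\otimes p'$, where $x=ge_1$, $p=hf_{m-1/2}$ and
$p'=hf_{m-3/2}$. Note that $(p,p')=0$. In coordinates, the $6\times6$ Pfaffian is
\[
P\,=\,\pm\,x_1x_{-1}\sum_{y\in\{1/2,\,3/2\}}\chi(y)\,\big(p_y\,p'_{-y}-p_{-y}\,p'_y\big).
\]
For $k=2$ we have $m=4$, and the sum equals $(p,p')=0$. For $k\ge3$, the sum is
only a part of this pairing, and it is nonzero for a general isotropic pair.
Thus $N_{\la\mu}^\nu(2)=0$, while $N_{\la\mu}^\nu(k)=1$ for all $k\ge3$.

\end{document}
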